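\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\eps}{\varepsilon}

\title{A Smaller Clique in the Product Structure of $h$-Framed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bekos, Da Lozzo, Hlin\v{e}n\'y and Kaufmann proved that every $h$-framed graph is contained in $H\boxtimes P\boxtimes K_\ell$, where $H$ is planar of treewidth at most $3$, $P$ is a path, and $\ell=3\floor{h/2}+\floor{h/3}-1$. We show that $\ell=3\floor{h/2}+\ceil{h/6}$ suffices for $h\ge13$. This reduces the leading term from $11h/6$ to $5h/3$, also for map graphs. The new ingredient is a layering that changes while the partition is being built.

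We also give two lower bounds. With treewidth $3$, the clique must have size at least $2\floor{h/2}$; in particular, some planar graph has row treewidth at least $4$. For $k$-planar graphs and any fixed treewidth $t$, it must have size $\Omega(k^{1+1/(t+1)})$. This answers in the negative the question of Bekos et al.\ whether their linear bound extends to $k$-planar graphs.
\end{abstract}

\section{Introduction}

The product structure theorem of Dujmovi\'c et al.~\cite{planar} places every planar graph inside $H\boxtimes P\boxtimes K_3$, for a planar graph $H$ of treewidth at most $3$ and a path $P$. It has led, among other results, to constant bounds on the queue number~\cite{planar} and the non-repetitive chromatic number~\cite{nonrep} of planar graphs. Treewidth $3$ cannot be improved, however large the clique~\cite{planar}. What remains to be optimized is the size of the clique, which enters these bounds as a factor.

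The $h$-framed graphs~\cite{book} arise from biconnected plane graphs with faces of size at most $h$ by drawing chords in the faces. For them, the same product works with a clique of size $h+3\floor{h/2}-3$, by Dujmovi\'c, Morin and Wood~\cite{nonminor}; see~\cite{surfaces} for other surfaces. Bekos, Da Lozzo, Hlin\v{e}n\'y and Kaufmann~\cite{framed} obtained $3\floor{h/2}+\floor{h/3}-1$, which to our knowledge is the best bound so far. They asked whether constant treewidth and a clique of size $O(k)$ also suffice for $k$-planar graphs. Distel et al.~\cite{blocking} later achieved constant treewidth, with a clique whose size is a much larger function of $k$.

\myparagraph{Our contribution.}
We reduce the clique size to $3\floor{h/2}+\ceil{h/6}$ for $h\ge13$, keeping $H$ planar and of treewidth at most $3$; see Theorem~\ref{thm:main}. This is strictly smaller than the bound of~\cite{framed} for every $h\ge15$. We obtain no improvement for smaller $h$.

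As in~\cite{planar}, which builds on~\cite{centered}, our parts are tripods found by Sperner's Lemma. We arrange them in a chordal partition, in the manner of~\cite{reed}. From~\cite{framed} we take the idea of joining the three legs along a single color section of a central face. This section may add $h/3$ vertices to one layer. Whereas these constructions of tripods fix the layering beforehand, we move about half of the surplus to the layer below. Such a move propagates upwards and must not reach earlier parts. Our main task is to show that it can be carried out unless the legs are short enough to make it unnecessary. We also prove that the clique size cannot drop below $2\floor{h/2}$; see Theorem~\ref{thm:lower}.

\myparagraph{Consequences on related graph classes.}
\begin{itemize}
\item \textbf{Map graphs:} A clique of size $5k/3+O(1)$ suffices for $k$-map graphs (Corollary~\ref{cor:map}).
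\item \textbf{Planar graphs:} Some planar graph has row treewidth at least $4$ (Corollary~\ref{cor:row}). The best lower bound we know of is $3$~\cite{planar}, and the upper bound is $6$~\cite{six}. For the related geodesic treewidth, a lower bound of $5$ was recently shown~\cite{geodesic}.
\item \textbf{$k$-planar graphs:} The question of~\cite{framed} has a negative answer (Theorem~\ref{thm:kplanar}).
\end{itemize}

\section{Preliminaries}

\myparagraph{Topological graphs.}
The \emph{skeleton} of a drawn graph consists of its vertices and its uncrossed edges. A graph is \emph{$h$-framed} if it has a drawing whose skeleton is biconnected and has only faces of size at most $h$. Parallel edges are allowed, and are ignored when we speak of containment in a product. A graph is \emph{$k$-planar} if it can be drawn with at most $k$ crossings on each edge. A \emph{$k$-map graph} records the contacts among interior-disjoint disks on the sphere, at most $k$ of which meet at any point. We say that a face \emph{contains} the vertices on its boundary. The Jordan curve theorem gives the following.

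\begin{property}\label{prop:cross}
Let $a,b,a',b'$ be distinct vertices, in this order, on a cycle bounding a face~$\sigma$. Then any $a$--$a'$ curve and any $b$--$b'$ curve that avoid the interior of $\sigma$ intersect.
\end{property}

\myparagraph{Strong product.}
Two distinct vertices of $X\boxtimes Y$, whose vertex set is $V(X)\times V(Y)$, are adjacent if they are equal or adjacent in each coordinate. The \emph{row treewidth} of $G$ is the least treewidth $\tw(H)$ such that $G\subseteq H\boxtimes P$ for some path $P$.

\myparagraph{Layering and quotient graph.}
A \emph{layering} of $G$ is a map $\lambda\colon V(G)\to\mathbb Z$ with $|\lambda(u)-\lambda(v)|\le1$ for each edge $uv$. We call $\lambda(v)$ the \emph{level} of $v$. A path, possibly a single vertex, is \emph{ascending} if the level increases at each step. The \emph{quotient} $G/\mathcal R$ by a partition $\mathcal R$ of $V(G)$ has the parts as vertices, two being adjacent if an edge of $G$ joins them.

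\begin{property}[\cite{planar}]\label{prop:product}
We have $G\subseteq H\boxtimes P\boxtimes K_\ell$ for some path $P$ if and only if $G$ has a layering and a partition $\mathcal R$ such that $G/\mathcal R\subseteq H$ and every part has at most $\ell$ vertices on each level.
\end{property}

\section{Computing the Product Structure}

In this section we prove our main result.

\begin{theorem}\label{thm:main}
Let $G$ be an $h$-framed graph with $h\ge13$. Then
\[G\subseteq H\boxtimes P\boxtimes K_{3\floor{h/2}+\ceil{h/6}}\]
for a planar graph $H$ with $\tw(H)\le3$ and a path $P$.
\end{theorem}

Set $m=\floor{h/2}$, $c=\ceil{h/6}$ and $\ell=3m+c$. Then $h\le2m+1$, $h\le 6c$ and $3\le c\le m-1$. Let $S$ be the skeleton of $G$; unless stated otherwise, faces are those of $S$. We may assume that two vertices are adjacent in $G$ exactly when they share a face. Thus each face meets at most two levels of any layering. Let $S^*$ be the triangulation obtained by placing in each face a new vertex, its \emph{hub}, joined to all vertices of the face. Hubs have no level.

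\myparagraph{Partial decompositions.}
We grow a non-empty family $\mathcal R$ of disjoint subsets of $V(S^*)$, called \emph{parts}. Their vertices are \emph{used}. A \emph{region} is a component of the subgraph of $S^*$ induced by the unused vertices. Adjacency of parts and regions refers to $S^*$. We regard the empty graph as connected.

\begin{definition}
For a layering $\lambda$ of $G$, the pair $(\mathcal R,\lambda)$ is \emph{good} if the following hold.
\begin{enumerate}[label=P.\arabic*,nosep]
\item\label{p:conn} Each part, and also the union of all parts, is connected in $S^*$. All neighbors of a used hub are used.
\item\label{p:clique} The parts adjacent to any one region are pairwise adjacent.
\item\label{p:width} Each part has at most $\ell$ vertices on each level.
\item\label{p:down} Each unused vertex $v$ of $G$ has a neighbor in $G$ on level $\lambda(v)-1$.
\item\label{p:low} For each $j$, the vertices of level at most $j$ induce a connected subgraph of $G$.
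\item\label{p:high} For each $j$ and each part $A$, the vertices of $A$ of level at least $j$ induce a connected subgraph of $G$.
\end{enumerate}
\end{definition}

Since $S^*$ has no $K_5$-minor, each region of a good pair is adjacent to at most three parts.

\myparagraph{Layering $G$.}
Let $(\mathcal R,\lambda)$ be good. A vertex is \emph{pinned} if an ascending path of $G$ leads from it to a used vertex. For $Z\subseteq V(G)$, let $Z^\uparrow$ be the set of vertices reached by ascending paths from $Z$. \emph{Lowering} $Z$ means subtracting $1$ from the level of each vertex of $Z^\uparrow$.

\begin{property}\label{prop:lower}
If no vertex of $Z$ is pinned, then lowering $Z$ yields a layering that agrees with $\lambda$ on the used vertices, satisfies~\ref{p:low}, and satisfies~\ref{p:down} outside $Z$.
\end{property}
\begin{proof}
All vertices of $Z^\uparrow$ are unused. If $uv$ is an edge with $u\in Z^\uparrow$ and $v\notin Z^\uparrow$, then $\lambda(v)\le\lambda(u)$. Hence we obtain a layering, and vertices outside $Z^\uparrow$ keep their lower neighbors. A vertex of $Z^\uparrow\setminus Z$ moves together with its predecessor on an ascending path from $Z$, so it also keeps a lower neighbor. Finally, each vertex that moves from level $j+1$ to level $j$ has, by~\ref{p:down}, a neighbor whose level was $j$. This preserves~\ref{p:low}.
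\end{proof}

\myparagraph{Partitioning $G$.}
One step of the construction is the following.

\begin{lemma}\label{lem:step}
Let $(\mathcal R,\lambda)$ be good and let $D$ be a region. Then $(\mathcal R\cup\{X\},\lambda')$ is good for some non-empty $X\subseteq D$ and some layering $\lambda'$.
\end{lemma}

\begin{proof}
In every case, $X$ will be connected in $S^*$, be adjacent to all parts adjacent to $D$, and contain all unused neighbors of its hubs. This preserves~\ref{p:conn} and~\ref{p:clique}. We obtain $\lambda'$ by lowering a set $Z\subseteq X$ without pinned vertices, which is empty unless stated otherwise. By Property~\ref{prop:lower}, it then remains to check~\ref{p:width} and~\ref{p:high} for $X$.

We say that $X$ \emph{climbs to} a face $F$ if each vertex of $X\cap V(G)$ reaches $F$ by a path of $G$ within $X$ along which $\lambda'$ does not decrease. As faces are cliques of $G$, this implies~\ref{p:high}.

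Suppose first that at most two parts are adjacent to $D$. Then some triangular face of $S^*$ meets $D$ and all these parts. For one part this is clear. For two, note that $D$ and $S^*-D$ are connected, so the edges leaving $D$ form a cycle in the dual of $S^*$. Two consecutive edges of this cycle end in different parts, and they lie on the desired triangle. By~\ref{p:conn}, the hub of the triangle is in $D$. Let $X$ consist of this hub and its at most $h\le\ell$ unused neighbors, which form a clique of $G$.

From now on, $D$ is adjacent to three parts $A_1,A_2,A_3$.

\myparagraph{Legs and colors.}
Let $v\in D\cap V(G)$. By~\ref{p:down}, some face contains $v$ and a vertex of level $\lambda(v)-1$. On each such face and in both directions, walk from $v$ up to the first vertex that is used or has level $\lambda(v)-1$. Fix a shortest of all these walks, the \emph{descent} of $v$. Denote its face by $F(v)$, its last vertex by $e(v)$, and its length by $\delta(v)\le m$. Its $\delta(v)$ vertices other than $e(v)$ lie in $D$ and have level $\lambda(v)$. If $u$ is one of them and is $d$ steps after $v$, then
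\begin{equation}\label{eq:descent}
\delta(u)\le\delta(v)-d.
\end{equation}

Follow the descents of $v,e(v),e(e(v)),\dots$ until a used vertex is reached, say in $A_k$. Then $k$ is the \emph{color} of $v$, and the unused vertices visited form the \emph{leg} $L(v)$. It has $\delta(v)$ vertices on level $\lambda(v)$, at most $m$ on each lower level, and none above. A vertex of $A_k$ has color $k$ and an empty leg. Each vertex of a descent is equal or adjacent in $G$ to its first vertex. Hence a set consisting of unused vertices of a face $F$ and of legs of vertices of $F$ climbs to $F$. This remains true after lowering, provided that the first vertices of the descents in these legs do not move.

Draw a chord from each $v\in D\cap V(G)$ to $e(v)$ inside $F(v)$. The chords in one face join vertices to nearest members of one fixed subset of that face, so they can be drawn without crossings. They lie in faces with unused hubs. The \emph{trace} of $v$ is the curve $v,e(v),e(e(v)),\dots$ formed by chords; for a used vertex it is a point. A trace of color $k$ is disjoint from the traces of other colors and from $S^*[A_j]$ for $j\ne k$.

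\begin{claim}
Some face $\sigma$ with its hub in $D$ contains all three colors.
\end{claim}
\begin{proof}
Give each hub in $D$ the color of one of its neighbors, and let $\Gamma=S^*[D\cup A_1\cup A_2\cup A_3]$. By~\ref{p:conn} and~\ref{p:clique}, $\Gamma$ has a cycle made of one path from each $A_k$. By Sperner's Lemma, each side of this cycle contains a face of $\Gamma$ incident to all three colors. If neither face were incident to $D$, then these two faces and $D$ would yield, with $A_1,A_2,A_3$, a planar graph with a $K_{3,3}$-minor. A face of $\Gamma$ incident to $D$ is a triangle of $S^*$ with its hub in $D$. The face of this hub is as required.
\end{proof}

Let $i$ be the lowest level on $\sigma$. A vertex of $\sigma$ is an \emph{anchor} if it is used or has level $i$. The vertices between two consecutive anchors form a \emph{gap}; they are unused and have level $i+1$. A vertex $v$ of $\sigma$ is an \emph{exit} if it is used or $F(v)\ne\sigma$. Every anchor is an exit, and every non-exit has the color of an anchor. So the exits have all three colors, and their traces avoid the interior of~$\sigma$.

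The exits of each color $k$ are consecutive among all exits. Indeed, two exits of color $k$ are joined through their traces and $A_k$, and two other exits are joined through their traces and the other two parts. These curves are disjoint, so the two pairs do not alternate, by Property~\ref{prop:cross}.

\myparagraph{Cases without lowering.}
We use the first of the following cases that applies. In each, $X$ has at most $3m$ vertices per level.
\begin{enumerate}[label=\textbf{C.\arabic*}]
\item \emph{The face $\sigma$ meets at least two parts.} Let $X$ consist of its hub, its unused vertices, and the leg of a vertex of $\sigma$ of the third color. Each level has at most $h-2+m\le3m$ vertices of $X$.

\item \emph{Some color has no anchor.} The exits of the one or two colors without anchors are consecutive, so they lie in one gap $v_1,\dots,v_n$. Let $v_0$ and $v_{n+1}$ be the anchors around it, possibly equal. If only one color has no anchor, then these have the other two colors. In either case, there are $0<a<b\le n+1$ such that $v_0,v_a,v_b$ have distinct colors. Let
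\[X=\{v_1,\dots,v_{b-1}\}\cup L(v_0)\cup L(v_a)\cup L(v_b).\]
The leg $L(v_b)$ has at most $n+1-b$ vertices on level $i+1$: either $v_b$ is an anchor, or $v_b,\dots,v_{n+1}$ is a candidate for its descent. So $X$ has at most $n+m\le3m$ vertices on this level. Lower levels meet only the three legs.

\item \emph{The face $\sigma$ contains a used vertex or a pinned vertex of level $i+1$.} If it contains a used vertex $u$, say $u\in A_3$, let $U=\emptyset$. Otherwise take an ascending path from a vertex $u$ of $\sigma$ on level $i+1$ to a used vertex. Replace each of its edges by a path of length at most $m$ along a face. Let $U$ be the set of vertices of this walk before its first used vertex, which we may assume to lie in $A_3$. Then $U$ has no vertex below level $i+1$, at most $m$ on level $i+1$, and at most $2m$ on any level.

Take consecutive anchors $t_1,t_2$ of colors $1,2$; both are unused. Extend the path formed by $t_1$, their gap and $t_2$ along $\sigma$, the shorter way towards $u$, until it contains $u$ or a used vertex. The extension has at most $\floor{(h-3)/2}\le m-1$ inner vertices. Let $X$ consist of the unused vertices of the resulting path, $L(t_1)$, $L(t_2)$ and $U$. It has at most $3m-1$ vertices on each level up to $i$, at most $h-2+m$ on level $i+1$, and at most $2m$ on each higher level. If $U\neq\emptyset$, then $X$ climbs through $u$ to the last face followed by the walk before it meets a used vertex. Otherwise $X$ climbs to $\sigma$.
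\end{enumerate}

\myparagraph{General case.}
Now $\sigma$ has no used vertex and no pinned vertex of level $i+1$, and its anchors have all three colors. Let $W_k$ be the set of anchors of color $k$, running clockwise from $x_k$ to $y_k$. Assume that $W_1,W_2,W_3$ appear in clockwise order, with indices taken modulo $3$. Let $Q_k$ be the clockwise path on $\sigma$ from $y_{k-1}$ to $x_{k+1}$. We use three counts $p_k\le w_k\le q_k$:
\begin{itemize}[nosep]
\item $p_k=|W_k|$;
\item $w_k$ is the number of vertices of $\sigma$ clockwise from $x_k$ to $y_k$, inclusive;
\item $q_k$ is the number of inner vertices of $Q_k$.
\end{itemize}
Note that $q_1+w_2+w_3\le h$. The new part will be
\[X(t)=V(Q_k)\cup L(y_{k-1})\cup L(t)\cup L(x_{k+1})\]
for some $k$ and $t\in W_k$. The set $Z$ will consist of at most $c$ vertices of level $i$ other than $y_{k-1},t,x_{k+1}$. After lowering, $X(t)$ therefore climbs to $\sigma$. It has at most $3m+c$ vertices on each level below $i$, and at most $h$ above level $i$. \emph{So only level $i$ needs to be checked.} Before lowering, $X(t)$ has at most $3m+p_k-1$ vertices there, so we may assume that every $p_k\ge2$.

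A walk in $S^*$ is \emph{high} if it avoids the hub of $\sigma$, the vertices below level $i$, and the hubs of faces containing such vertices. An edge of $G$ with an end that is above level $i$ and not on $\sigma$ gives a high walk, through the hub of any face containing both its ends.

\begin{claim}\label{cl:high}
If a high walk joins distinct vertices $a,a'$ of $\sigma$ and contains no other anchor, then one of the two arcs of $\sigma$ between $a$ and $a'$ has no anchor in its interior.
\end{claim}
\begin{proof}
Otherwise take anchors $b,b'$ inside the two arcs. By~\ref{p:down} and~\ref{p:low}, they are joined by a path of $G$ of length at least $2$ whose inner vertices are below level $i$. Route its edges through hubs. The result avoids the interior of $\sigma$ and the high walk, contrary to Property~\ref{prop:cross}.
\end{proof}

In particular, the descent of an anchor visits anchors in their cyclic order, in one of the two directions, and skips none.

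The \emph{shelf} of an anchor $u$ is the set of vertices reached from $u$ by paths of $S$ whose vertices other than $u$ are unused, have level $i$, and are not on $\sigma$. It includes $u$. We call $u$ \emph{blocked} if its shelf contains a pinned vertex.

\begin{claim}\label{cl:blocked}
Any two blocked anchors in $W_k\setminus\{x_k,y_k\}$ are consecutive in $W_k$.
\end{claim}
\begin{proof}
Let $u$ be such an anchor. Go through its shelf to a pinned vertex, and ascend until the first used vertex. This path meets $\sigma$ only in $u$, since $\sigma$ has no pinned vertex above level $i$. It therefore gives a high walk, which lies in $D$ except for its last vertex. That vertex is in some $A_j$ and above level $i$.

Suppose that $j\ne k$. Continue through $A_j$ and the trace of $x_j$ to obtain a $u$--$x_j$ curve. The traces of $x_k$ and $y_k$, together with $A_k$, give an $x_k$--$y_k$ curve. The vertices of the latter curve, apart from its ends, are used or below level $i$, and its chords lie in faces with a vertex below level $i$. So the two curves are disjoint, contrary to Property~\ref{prop:cross}.

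Thus the walks from any two such anchors end in $A_k$, above level $i$. By~\ref{p:high}, their ends are joined by a path of $G$ within $A_k$ and above level $i$. This path avoids $\sigma$, which has no used vertex. We obtain a high walk between the two anchors that contains no other anchor, and Claim~\ref{cl:high} applies.
\end{proof}

Hence we can split $W_k$ into two non-empty intervals, from $x_k$ to $z_k$ and from $z'_k$ to $y_k$, so that each blocked anchor is an end of an interval. The anchors that are not ends are \emph{free}. There are at least $p_k-4$ of them in $W_k$. Call color $k$ \emph{short} if $w_k\le2c+1$. We try three options.

\myparagraph{Option 1: lowering a descent.}
Suppose that $k$ is short and that the descent of some free $t\in W_k$ contains only free anchors. These all belong to $W_k$. Let $Y$ be the set of non-anchors of level $i$ on this descent, so $|Y|\le m-1$. Each vertex of $Y$ lies in the shelf of a free anchor and is thus not pinned. Lower a set $Z\subseteq Y$ of size $\min(c,|Y|)$.

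A vertex of $\sigma$ that moves is adjacent in $G$ to $Z$. So it is joined to a free anchor $u\in W_k$ by a high walk with no other anchor. By Claim~\ref{cl:high}, it lies in a gap next to $u$, hence between $x_k$ and $y_k$. Therefore the number of vertices of $X(t)$ on level $i$ is now at most
\[w_k+2m+|Y\setminus Z|\le(2c+1)+2m+(m-1-c)=\ell,\]
and we are done.

Assume that this option is not available, and write $\eps(v)=m-\delta(v)\ge0$. For a short color, the descent of each free anchor then reaches an end of its interval. If the first end reached is $z$, and the anchor is $d$ positions from $z$ in the interval, then $d\le\eps(z)$ by~\eqref{eq:descent}. So $z$ accounts for at most $\eps(z)$ free anchors, and
\begin{equation}\label{eq:one}
\eps(x_k)+\eps(z_k)+\eps(z'_k)+\eps(y_k)\ge p_k-4\qquad\text{for each short color }k.
\end{equation}

\myparagraph{Option 2: choosing a short leg.}
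For each $k$, let $t_k\in\{x_k,z_k,z'_k,y_k\}$ maximize $\eps$, and set
\[s_k=\eps(y_{k-1})+\eps(t_k)+\eps(x_{k+1}).\]
Without lowering, $X(t_k)$ has at most $3m+p_k-1-s_k$ vertices on level $i$. We are done unless
\begin{equation}\label{eq:two}
p_k\ge c+2+s_k\qquad\text{for each }k.
\end{equation}

\myparagraph{Option 3: lowering anchors.}
By~\eqref{eq:two}, $W_k$ contains a set $Z$ of $c-2$ free anchors. They are not pinned. After lowering $Z$, the set $X(t_k)$ has at most $3m+q_k-1-s_k-(c-2)$ vertices on level $i$, including the gap vertices of $Q_k$ that move there. We are done unless
\begin{equation}\label{eq:three}
q_k\ge2c+s_k\qquad\text{for each }k.
\end{equation}

\myparagraph{One of the options succeeds.}
We show that \eqref{eq:one}--\eqref{eq:three} contradict $q_1+w_2+w_3\le h\le6c$, renaming the colors cyclically where needed.

If at most one color is short, assume that $2$ and $3$ are not. Then $h\ge2c+2(2c+2)>6c$.

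If exactly two are short, say $1$ and $2$, then by~\eqref{eq:one} and~\eqref{eq:two},
\[3(s_1+s_2)\ge\bigl(3\eps(t_1)+\eps(y_1)\bigr)+\bigl(3\eps(t_2)+\eps(x_2)\bigr)\ge p_1+p_2-8\ge2c-4+s_1+s_2.\]
Thus $s_1+s_2\ge c-2$, and $h\ge(2c+s_1)+(c+2+s_2)+(2c+2)\ge6c+2$.

If all three are short, let $s=s_1+s_2+s_3$. Then
\[2s\ge\sum_k\bigl(\eps(x_k)+2\eps(t_k)+\eps(y_k)\bigr)\ge\sum_k(p_k-4)\ge3c-6+s.\]
Thus $s\ge3c-6$, and $h\ge q_1+p_2+p_3\ge4c+4+s\ge7c-2>6c$, since $c\ge3$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pick $r\in V(G)$. The single part $\{r\}$ and the distance from $r$ in $G$ form a good pair. Apply Lemma~\ref{lem:step} until $\mathcal R$ partitions $V(S^*)$, and let $H=S^*/\mathcal R$. By~\ref{p:conn}, $H$ is a minor of $S^*$ and hence planar. By~\ref{p:clique}, the earlier neighbors of each part form a clique of size at most $3$, so $\tw(H)\le3$.

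Consider a face $F$ and the step in which its hub joins a part $X\subseteq D$. By~\ref{p:conn}, each vertex of $F$ is then in $X$ or in an earlier part, which is adjacent to this hub and so to $D$. All these parts are pairwise adjacent. Hence the quotient of $G$ by the restriction of $\mathcal R$ to $V(G)$ is a subgraph of $H$. The theorem follows from~\ref{p:width} and Property~\ref{prop:product}.
\end{proof}

\section{Consequences of the Product Structure}

\myparagraph{Map graphs.}
For $k\ge3$, every $k$-map graph is a subgraph of a $k$-framed multigraph~\cite{nonminor,surfaces}. (The frames in~\cite{surfaces} may have longer faces without chords; we triangulate these.)

\begin{corollary}\label{cor:map}
For $k\ge13$, every $k$-map graph is contained in $H\boxtimes P\boxtimes K_{3\floor{k/2}+\ceil{k/6}}$ for a planar graph $H$ with $\tw(H)\le3$ and a path $P$.
\end{corollary}

\myparagraph{Queue number and non-repetitive chromatic number.}
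If $H$ has queue number $q$, then $H\boxtimes P\boxtimes K_\ell$ has queue number at most $3\ell q+\floor{3\ell/2}$~\cite{planar}. Here $q\le5$ if $H$ is planar with $\tw(H)\le3$~\cite{queues}. The non-repetitive chromatic number of the product is at most $4^{\tw(H)+1}\ell$~\cite{nonrep}.

\begin{corollary}
Let $h\ge13$ and $\ell=3\floor{h/2}+\ceil{h/6}$. All $h$-framed graphs and $h$-map graphs have queue number at most $\floor{33\ell/2}$ and non-repetitive chromatic number at most $256\ell$.
\end{corollary}

\section{Bounding the Clique Size from Below}

Both proofs in this section use a device from the lower bound in~\cite{planar}: in a graph of small radius all parts are small, so a few parts cannot cover many disjoint gadgets. Neither proof assumes that $H$ is planar.

\begin{theorem}\label{thm:lower}
For every $h\ge3$ there is an $h$-framed graph $G$ such that $G\subseteq H\boxtimes P\boxtimes K_\ell$ with $\tw(H)\le3$ implies $\ell\ge2\floor{h/2}$.
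\end{theorem}
\begin{proof}
Let $m=\floor{h/2}$, $\ell=2m-1$, $L=24m^2$ and $M=\ell(2L+4m+1)$. A \emph{strip} between $a$ and $b$ is a grid with $4M+1$ rows, $L$ columns and a diagonal in each cell, with $a$ joined to the first column and $b$ to the last. Take a star with center $a$ and $3\ell$ leaves, draw $2M+1$ strips between $a$ and each leaf, and complete the result to a plane triangulation $T$.

If $m=1$, let $S=T$ and call its faces \emph{tiles}. Otherwise obtain $S$ as follows. Replace each edge of $T$ by a face of size $2m$ on which its ends are antipodal. Each triangle of $T$ becomes a $3m$-cycle. Fill it with a cylindrical grid having $m$ further $3m$-cycles, and a vertex joined to the innermost one. Call the filled triangle a tile. Tiles share only vertices of $T$. Within a tile, the three corners are at distance $m$ from each other, and each vertex is within distance $2m$ of a corner. Let $G$ be $S$ with all chords of all faces. Then $G$ is $h$-framed and contains $T$.

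Suppose that $G$ has a layering and a partition as in Property~\ref{prop:product}, with $\tw(H)\le3$. All vertices are within distance $L+2m$ of $a$, so each part has at most $M$ vertices. The star meets at most three levels, so $a$ and some leaf $b$ lie in different parts $A$ and $B$. For some strip between them, the set $J$ of vertices of $S$ arising from its triangles and edges, other than $a$ and $b$, avoids $A\cup B$. Each row of this strip is a path of $G$ adjacent to $a$ and $b$. Any four parts miss some row.

We claim that some part $X$ separates, in $G[J]$, two rows disjoint from $X$. Suppose not. Take a tree-decomposition of the quotient of width at most $3$ in which adjacent bags share at most three parts. For an edge of the tree, consider the rows avoiding the shared parts. They all lie on one side of this edge. Indeed, if $A$ or $B$ is not shared, then they lie on its side. Otherwise at most one further part is shared, and it does not separate them. Direct the edge towards this side. Some node is a sink. But a row avoiding its bag lies beyond one of its edges, a contradiction.

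Add hubs to the faces of $S$. The two rows give two $a$--$b$ paths, through hubs if $m>1$, that avoid $X$ and bound a triangulated disk within the strip. No path in the disk joins these two sides while avoiding $X\cup\{a,b\}$. By the Hex lemma, the disk contains an $a$--$b$ path $Q$ with all inner vertices in $X$. As $X$ has no hubs, $Q$ is a path of $S$.

Let $a=u_0,\dots,u_n=b$ be the vertices of $T$ on $Q$. Consecutive ones are corners of a tile of the strip. Hence $n>L$, and $Q$ has at least $mn-1$ inner vertices. The $u_j$ form a cycle of $G$, so their levels differ by at most $(n+1)/2$. Each vertex of $Q$ is within distance $2m+1$ of some $u_j$. Therefore
\[mn-1\le(2m-1)(n/2+4m+4).\]
This gives $n\le16m^2+8m-6<L$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:row}
There is a planar graph of row treewidth at least $4$.
\end{corollary}

Next we turn to $k$-planar graphs. We combine expanders with closures of rooted trees, which are a standard source of lower bounds for partitions; see, e.g.,~\cite{underlying}.

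\begin{theorem}\label{thm:kplanar}
For every $t\ge1$ there is $\gamma>0$ such that, for all sufficiently large $k$, some $k$-planar graph $G$ has the following property: if $G\subseteq H\boxtimes P\boxtimes K_\ell$ with $\tw(H)\le t$, then $\ell\ge\gamma k^{1+1/(t+1)}$.
\end{theorem}
\begin{proof}
Let $\theta=1/(8(t+1))$, $\eta=\theta^{t+2}$ and $d=\ceil{2/\eta^2}$. Let $b$ be the largest integer such that $N=b^{t+1}$ satisfies $2(t+2)(d+2)N\le k$. We may assume $b\ge2$.

There is a graph $E$ with $N$ vertices and at most $dN$ edges in which any two disjoint sets of size at least $\eta N$ are adjacent. To see this, choose $dN$ pairs of vertices independently and uniformly. Each of the at most $3^N$ pairs of sets is missed with probability at most $(1-\eta^2)^{dN}\le e^{-2N}$.

Take $N$ complete $b$-ary trees, with depths $0,\dots,t+1$, and list their vertices in preorder, tree after tree. Split the vertices of each depth into \emph{blocks} of $N$ consecutive ones. The children of the vertices of one block form $b$ blocks. To obtain $G$, join each vertex to its ancestors, put a copy of $E$ on each block, and add one vertex adjacent to all others.

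Place the tree vertices on a line in the listed order. Draw the edges among them as semicircles above the line, perturbed to avoid triple crossings, and put the last vertex below it. The edges passing over a vertex come from its own tree, which has fewer than $2N$ vertices, or from at most one block of each depth. So there are at most $(t+2)(d+2)N$ of them. An edge is crossed only by edges passing over one of its ends. Hence $G$ is $k$-planar.

Take a partition as in Property~\ref{prop:product}. As $G$ has radius $1$, each part has at most $3\ell$ vertices. We first show:
\begin{quote}
$(*)$ Each subset $M$ of a block with $|M|\ge4\eta N$ has at least $2\theta|M|$ vertices in one part.
\end{quote}
Indeed, $G$ has a tree-decomposition whose bags are unions of at most $t+1$ parts. Deleting a suitable bag leaves at most $|M|/2$ vertices of $M$ in each component. If this bag had fewer than $|M|/4$ vertices of $M$, then the components could be split into two groups with at least $|M|/4\ge\eta N$ vertices of $M$ each, contrary to the choice of $E$. So one of its parts has at least $|M|/(4(t+1))=2\theta|M|$ vertices of $M$.

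Suppose that $3\ell(t+1)\le\eta Nb/2$. We find distinct parts $A_0,\dots,A_{t+1}$ and sets $M_j\subseteq A_j$ with $|M_j|\ge\theta^{j+1}N$. Each $M_j$ lies in one block of depth $j$, and $M_{j+1}$ consists of children of vertices of $M_j$. Applying $(*)$ to the block of roots gives $M_0$. For $j\le t$, the vertices of $M_j$ have at least $\theta^{j+1}Nb$ children, at most half of which lie in $A_0\cup\dots\cup A_j$. Some block contains at least $\theta^{j+1}N/2\ge4\eta N$ of the other children. Applying $(*)$ to these gives $A_{j+1}$ and $M_{j+1}$.

A vertex of $M_{t+1}$ and its ancestors form a clique meeting $t+2$ parts, contrary to $\tw(H)\le t$. Thus $\ell>\eta b^{t+2}/(6(t+1))$. Since $b=\Omega(k^{1/(t+1)})$ for fixed $t$, the theorem follows.
\end{proof}

\section{Conclusions}

For $h\ge13$, the least clique size that works for all $h$-framed graphs with treewidth $3$ lies between $2\floor{h/2}$ and $3\floor{h/2}+\ceil{h/6}$. Its exact value remains open. A natural next target is $3\floor{h/2}$, the cost of three legs alone. For $k$-planar graphs, Theorem~\ref{thm:kplanar} leaves open whether, for every $\alpha>0$, a clique of size $O(k^{1+\alpha})$ suffices with treewidth depending only on~$\alpha$.

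\begin{thebibliography}{99}
\bibitem{queues} J.~M. Alam, M.~A. Bekos, M.~Gronemann, M.~Kaufmann, S.~Pupyrev. Queue layouts of planar 3-trees. \emph{Algorithmica} 82, 2020.
\bibitem{book} M.~A. Bekos, G.~Da Lozzo, S.~M. Griesbach, M.~Gronemann, F.~Montecchiani, C.~Raftopoulou. Book embeddings of $k$-framed graphs and $k$-map graphs. \emph{Discrete Math.} 347:113690, 2024.
\bibitem{framed} M.~A. Bekos, G.~Da Lozzo, P.~Hlin\v{e}n\'y, M.~Kaufmann. Graph product structure for $h$-framed graphs. \emph{Electron. J. Combin.} 31(4):P4.56, 2024. arXiv:2204.11495.
\bibitem{underlying} R.~Campbell et al. Product structure of graph classes with bounded treewidth. \emph{Combin. Probab. Comput.} 33, 2024.
\bibitem{surfaces} M.~Distel, R.~Hickingbotham, T.~Huynh, D.~R. Wood. Improved product structure for graphs on surfaces. \emph{Discrete Math. Theor. Comput. Sci.} 24(2):6, 2022.
\bibitem{blocking} M.~Distel, R.~Hickingbotham, M.~T. Seweryn, D.~R. Wood. Powers of planar graphs, product structure, and blocking partitions. arXiv:2308.06995.
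\bibitem{nonrep} V.~Dujmovi\'c, L.~Esperet, G.~Joret, B.~Walczak, D.~R. Wood. Planar graphs have bounded nonrepetitive chromatic number. \emph{Adv. Comb.} 2020:5.
\bibitem{planar} V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt, D.~R. Wood. Planar graphs have bounded queue-number. \emph{J. ACM} 67(4):22, 2020.
\bibitem{nonminor} V.~Dujmovi\'c, P.~Morin, D.~R. Wood. Graph product structure for non-minor-closed classes. \emph{J. Combin. Theory Ser. B} 162, 2023.
\bibitem{geodesic} L.~Merker, L.~Scherzer, S.~Schneider. Separating geodesic structure and product structure. arXiv:2607.02098.
\bibitem{centered} Mi.~Pilipczuk, S.~Siebertz. Polynomial bounds for centered colorings on proper minor-closed graph classes. \emph{J. Combin. Theory Ser. B} 151, 2021.
\bibitem{reed} B.~Reed, P.~Seymour. Fractional colouring and Hadwiger's conjecture. \emph{J. Combin. Theory Ser. B} 74, 1998.
\bibitem{six} T.~Ueckerdt, D.~R. Wood, W.~Yi. An improved planar graph product structure theorem. arXiv:2108.00198.
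\end{thebibliography}

\end{document}
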